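\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Critical random digraphs with prescribed degrees]{Scaling limit of critical random digraphs with prescribed degree sequences}
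\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strongly connected components of a random directed graph with prescribed in- and out-degrees, inside the critical window. We prove that after rescaling they converge as directed metric graphs, in an $\ell^1$ topology, and that the limit depends on the degrees only through a Laplace exponent in two variables. No moment condition is imposed. Linear exponents give the limit found by Goldschmidt and Stephenson \cite{GS} for the directed Erd\H{o}s--R\'enyi graph, and no other exponent does. For example, if the in- and out-degrees are independent with tail indices $\gamma_-,\gamma_+\in(1,2)$, the largest components have size of order $n^{(\gamma_--1)(\gamma_+-1)/(\gamma_-\gamma_+-1)}$. The proof expresses the correlation functions of the components through first passage times of a Lukasiewicz walk, that is, through the sizes of forests with many roots, in the regime considered by Lei \cite{Lei}.
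\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Random trees and forests with prescribed degrees are the building blocks of critical random graphs with prescribed degrees, and this is a main reason for studying them. In the finite variance case, Broutin and Marckert \cite{BM} found the scaling limit of the trees. Lei \cite{Lei} did the same for forests whose number of roots is comparable to the fluctuations of the Lukasiewicz walk. The goal behind these papers is the metric structure of the graphs themselves, especially for the heavy-tailed degrees seen in real networks.

For undirected graphs much of this goal has been reached. The limit of the critical Erd\H{o}s--R\'enyi graph \cite{ABG} also governs degree sequences with a finite third moment \cite{BS}. Heavy tails lead to other limits \cite{BDHS,CKG}, and trees with general degree sequences are treated in \cite{BR}.

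Much less is known for directed graphs, where the objects of interest are the strongly connected components. Cooper and Frieze \cite{CF} located the phase transition for prescribed degrees. For the directed Erd\H{o}s--R\'enyi graph, the critical window was found by \L uczak and Seierstad \cite{LS} and studied further in \cite{Coulson,Dovgal}, and Goldschmidt and Stephenson \cite{GS} obtained the scaling limit, at scale $n^{1/3}$. The closest result to ours is due to Donderwinkel and Xie \cite{DX}. They obtained the same limit, in the product topology, for i.i.d.\ degrees with finite third moments and certain finite mixed fourth moments. A related limit for random 2-SAT appears in \cite{SAT}. To our knowledge, no scaling limit was known for heavy-tailed directed degree sequences.

Our main results, stated in Section \ref{sec:main}, treat light tails, heavy tails on either side, and vertices whose two degrees are both large, by one argument. The proofs in \cite{GS,DX} rest on the convergence of the height process of an exploration forest, which is delicate for general degrees. We avoid it. A strongly connected subgraph is a whole component exactly when the forest grown from its outgoing edges never returns to it, and the probability of this event is governed by the size of that forest alone.

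\subsection{Definitions and Notation}

\subsection*{Degree sequences and digraphs}
A \emph{degree sequence} is a finite list of pairs $(a_i,b_i)$ of non-negative integers with $\sum_i a_i=\sum_i b_i=:m$. Give vertex $i$ a set of $a_i$ \emph{in-stubs} and $b_i$ \emph{out-stubs}, and match the out-stubs to the in-stubs uniformly at random. The resulting directed multigraph $\bD$ is the \emph{directed configuration model}. Conditioned to have no loops and no parallel edges, it is a uniform simple digraph with these degrees. Criticality means that
\[
\nu:=\frac1m\sum_i a_ib_i
\]
is close to $1$. A \emph{component} is a maximal strongly connected subgraph with at least one edge. Edges and vertices of components are called \emph{cyclic}. Paths and cycles are always directed, and $(x)_d=x(x-1)\cdots(x-d+1)$.

\subsection*{Metric kernels}
A \emph{kernel} is a finite strongly connected directed multigraph which either is a single loop, or has all total degrees at least $3$. In the second case its vertices are called \emph{branch vertices}. A \emph{metric kernel} is a kernel with positive edge lengths, up to isomorphism. Each component is a subdivision of a kernel, so we regard it as a metric kernel with integer lengths.

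As in \cite{GS}, the distance $d(C,C')$ between metric kernels is the minimum, over isomorphisms of the underlying kernels, of the largest difference between corresponding edge lengths. It is infinite if there is no isomorphism. Write $\cC(\bD)$ for the list of components of $\bD$ in decreasing order of total length, completed by loops of length zero. We compare such lists with
\[
d_1\big((C_l),(C'_l)\big)=1\wedge\sum_{l\ge1}d(C_l,C_l').
\]

\subsection*{The Laplace exponent}
From now on the degree sequence depends on an index $n\to\infty$, which we often omit. Given scales $A=A_n$ and $B=B_n$, put
\[
L=\frac m{AB},\qquad \alpha_i=\frac{a_i-1}A,\qquad \beta_i=\frac{b_i-1}B,\qquad \theta_i=\frac{a_ib_i}{AB},\qquad \Lambda_n=\sum_i\theta_i\delta_{(\alpha_i,\beta_i)}.
\]
Thus $\Lambda_n$ is a measure on $[0,\infty)^2$ of mass $\nu L$. Define
\[
\varphi_n(x,y)=L-\sum_i\theta_ie^{-x\alpha_i-y\beta_i},\qquad x,y\ge0 .
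\]

\begin{cond}\label{cond}
The scales $A$, $B$ and $L$ tend to infinity, and:
\begin{enumerate}
\item[(i)] $\varphi_n$ converges pointwise on $[0,\infty)^2$ to a finite function $\varphi$ which is continuous at $(0,0)$;
\item[(ii)] $\varphi(x,0)\to\infty$ and $\varphi(0,x)\to\infty$ as $x\to\infty$;
\item[(iii)] $\limsup_n\#\{i:a_i=b_i=1\}/m<1$.
\end{enumerate}
\end{cond}

Remark \ref{rmk:meaning} explains this condition. It has the following consequences, which we check in the Appendix. First, $L(\nu-1)\to\lambda:=-\varphi(0,0)$ and
\begin{equation}\label{eq:LK}
\varphi(x,y)=-\lambda+\kappa_-x+\kappa_+y+\int(1-e^{-x\alpha-y\beta})\,\Lambda(d\alpha,d\beta),
\end{equation}
where $\kappa_\pm\ge0$ and $\Lambda$ is a measure on $[0,\infty)^2\setminus\{0\}$ which integrates $1\wedge(\alpha+\beta)$. Second, $\int g\,d\Lambda_n\to\int g\,d\Lambda$ for bounded continuous $g$ vanishing near $0$. In particular no mass of $\Lambda_n$ escapes to infinity; we call this the \emph{tightness} of $\Lambda_n$. Third,
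\begin{equation}\label{eq:vague}
\alpha\Lambda_n\to\alpha\Lambda+\kappa_-\delta_0,\qquad \beta\Lambda_n\to\beta\Lambda+\kappa_+\delta_0\qquad\text{vaguely on }[0,\infty)^2 .
\end{equation}
Finally, the restriction of $\Lambda$ to $(0,\infty)^2$ has the form $\sum_{j\in\cH}u_jv_j\delta_{(u_j,v_j)}$, where $\cH$ is an initial segment of $\mathbb N$, possibly empty or infinite. The vertices can be labelled so that $(\alpha_j,\beta_j)\to(u_j,v_j)$ for each $j\in\cH$. We call the elements of $\cH$ \emph{hubs} and write $\cH_J=\cH\cap\{1,\dots,J\}$.

\subsection*{The limiting walk}
Take, independently, a standard Brownian motion $W$, a centred L\'evy process $V$ with no Gaussian part and with L\'evy measure $\beta^{-1}\Lambda(\{0\}\times d\beta)$, and exponential variables $\xi_j$ of rates $u_j$. Let
\begin{equation}\label{eq:X}
X(t)=-\int_0^t\varphi(s,0)\,ds+\sqrt{\kappa_+}\,W(t)+V(t)+\sum_{j\in\cH}v_j\big(\I{\xi_j\le t}-1+e^{-u_jt}\big).
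\end{equation}
Since $\sum_ju_j(v_j\wedge v_j^2)<\infty$, the series converges locally uniformly in probability (see Lemma \ref{lem:max}). For $U\subset\cH$ with $\sum_{j\in U}(u_j+v_j)<\infty$, put
\[
X^U(t)=X(t)-\sum_{j\in U}v_j\I{\xi_j\le t},\qquad T^U(\beta)=\inf\{t:X^U(t)\le-\beta\},\qquad T=T^\emptyset .
\]

\subsection*{The limiting correlation measures}
Let $\bM$ be the locally compact space of triples $(C,\sa,\sbb)$, where $C$ is a metric kernel and $\sa,\sbb\ge0$ are its \emph{weights}. A \emph{type} $z$ is either a hub or a point on the boundary of $[0,\infty)^2$. It has coordinates $(\alpha(z),\beta(z))$, equal to $(u_j,v_j)$ for hub $j$. We view $\Lambda$ as a measure on types, with mass $u_jv_j$ at hub $j$. For $d^-,d^+\ge1$ with $d^-+d^+\ge3$, let
\[
\mu^{d^-,d^+}=\alpha^{d^--1}\beta^{d^+-1}\Lambda+\kappa_-\I{(d^-,d^+)=(2,1)}\delta_0+\kappa_+\I{(d^-,d^+)=(1,2)}\delta_0 .
\]
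For a branch vertex $w$ with in-degree $d^-$ and out-degree $d^+$, write $\mu^w=\mu^{d^-,d^+}$.

Fix kernels $\Gamma_1,\dots,\Gamma_k$, a length $\ell_e>0$ for each of their edges, and a type $z_w$ for each of their branch vertices. Let $C_r$ be the metric kernel on $\Gamma_r$ and $\ell_r$ its total length. Put $s_r=\ell_r$ if $\Gamma_r$ is the loop, and $s_r=|\Aut\Gamma_r|$ otherwise; automorphisms act on vertices and on edges. Let $\Pi_1,\dots,\Pi_k$ be Poisson processes of types with intensities $\ell_r\Lambda$, independent of each other and of $X$. Set
\[
\sa_r=\kappa_-\ell_r+\sum_{z\in\Pi_r}\alpha(z)+\sum_{w\in\Gamma_r}\alpha(z_w),\qquad
\sbb_r=\kappa_+\ell_r+\sum_{z\in\Pi_r}\beta(z)+\sum_{w\in\Gamma_r}\beta(z_w),
\]
and write $\sa(I)=\sum_{r\in I}\sa_r$ and $\sbb(I)=\sum_{r\in I}\sbb_r$. Let $U$ be the set of hubs which occur among the $z_w$ and the points of the $\Pi_r$, and let $\cD$ be the event that no hub occurs twice. Let
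\begin{equation}\label{eq:Q}
Q=\sum_{(I_1,\dots,I_p)}(-1)^{k-p}\exp\Big(-\sum_{q=1}^p\sa(I_q)\,T^U\big(\sbb(I_1\cup\dots\cup I_q)\big)\Big),
\end{equation}
the sum being over ordered partitions of $\{1,\dots,k\}$ into non-empty blocks. For continuous compactly supported $f:\bM^k\to\mathbb R$, define
\begin{equation}\label{eq:rho}
\rho_k(f)=\sum_{\Gamma_1,\dots,\Gamma_k}\int\prod_{r=1}^k\frac{e^{\lambda\ell_r}}{s_r}\;\E\Big[\mathbf 1_{\cD}\,Q\,f\big((C_r,\sa_r,\sbb_r)_{r\le k}\big)\Big]\prod_w\mu^w(dz_w)\prod_ed\ell_e .
\end{equation}
Let $\bar\rho$ be the locally finite measure on $\bM$ obtained by taking $k=1$ and replacing $\mathbf 1_\cD Q$ by $1$.

\subsection{Statement of main theorems}\label{sec:main}

\begin{thm}\label{thm:main}
Assume Condition \ref{cond}. There is a point process $\Xi^\varphi$ on $\bM$, unique in law, with factorial moment measures $(\rho_k,k\ge1)$. Almost surely it has infinitely many points, their total length is finite, and all but finitely many are loops. If $\cC^\varphi$ lists its metric kernels in decreasing order of length, then
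\begin{equation}\label{eq:main}
L^{-1}\cC(\bD_n)\overset d\longrightarrow\cC^\varphi\qquad\text{with respect to }d_1 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:simple}
Assume Condition \ref{cond}, and also that $\sum_i(a_i^2+b_i^2)=O(m)$ and $\max_ia_i\cdot\max_ib_i=o(m)$. Then \eqref{eq:main} holds for the uniform simple digraph with the given degrees.
\end{thm}

\begin{rmk}\label{rmk:meaning}
A long path passes through vertex $i$ with probability proportional to $a_ib_i$, and leaves $a_i-1$ in-stubs and $b_i-1$ out-stubs unused there. Sample $\lfloor L\rfloor$ independent vertices from this law, and divide the two total numbers of unused stubs by $A$ and $B$. Parts (i) and (ii) of Condition \ref{cond} say exactly that $L(\nu-1)$ converges, and that this pair converges in law to a vector with almost surely positive coordinates (see the Appendix). So, up to subsequences, they ask that $\nu=1+O(1/L)$ and that $A$ and $B$ be the true orders of these two totals.
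\end{rmk}

Write $\cC^{\mathrm{GS}}_\lambda$ for the limit in \cite{GS} of the components of the Erd\H{o}s--R\'enyi digraph with edge probability $n^{-1}+\lambda n^{-4/3}$, rescaled by $n^{-1/3}$. Our first corollary describes its universality class.

\begin{cor}\label{cor:GS}
(a) Suppose there are $n$ vertices, $m/n$ has a limit in $(0,\infty)$, and the degrees $(D_n^-,D_n^+)$ of a uniform vertex converge in law to $(D^-,D^+)$, with
\[
\E\big[D_n^-D_n^+(D_n^\pm-1)\big]\to\sigma_\pm:=\E\big[D^-D^+(D^\pm-1)\big]\in(0,\infty).
\]
Let $L=m(\sigma_-\sigma_+n^2)^{-1/3}$. If $L(\nu-1)\to\lambda$, then \eqref{eq:main} holds with limit $\cC^{\mathrm{GS}}_\lambda$.

(b) Under Condition \ref{cond}, $\cC^\varphi$ is distributed as a constant multiple of some $\cC_{\lambda'}^{\mathrm{GS}}$ if and only if $\Lambda=0$. Otherwise it has a vertex of degree at least $4$ with positive probability.
\end{cor}

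In case (a) we have $X(t)=W(t)+\lambda t-t^2/2$, and a cubic kernel $\Gamma$ of total length $\ell$ has intensity $|\Aut\Gamma|^{-1}e^{\lambda\ell}\,\E[e^{-\ell T(\ell)}]\prod_ed\ell_e$.

In the next statement the two degree sums may differ. We leave the surplus stubs unmatched, which amounts to adding vertices of degrees $(1,0)$ or $(0,1)$.

\begin{cor}\label{cor:stable}
Give $n$ vertices i.i.d.\ degrees distributed as $(D^-,D^+)$, where $D^-$ and $D^+$ are independent with mean $1$. For each sign, suppose that one of the following holds.
\begin{itemize}
\item $\Pp(D^\pm>x)\sim c_\pm x^{-\gamma_\pm}$ with $c_\pm>0$ and $\gamma_\pm\in(1,2)$. Then put $\chi_\pm=c_\pm\gamma_\pm\Gamma(2-\gamma_\pm)/(\gamma_\pm-1)$.
\item $D^\pm$ has variance $\chi_\pm\in(0,\infty)$. Then put $\gamma_\pm=2$.
\end{itemize}
Then $n^{-\zeta}\cC(\bD_n)\overset d\to\cC^\varphi$ with respect to $d_1$, where
\[
\zeta=\frac{(\gamma_--1)(\gamma_+-1)}{\gamma_-\gamma_+-1},\qquad\varphi(x,y)=\chi_-x^{\gamma_--1}+\chi_+y^{\gamma_+-1}.
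\]
\end{cor}

When a variance is infinite, Theorem \ref{thm:simple} does not apply, and we claim this result only for the multigraph.

\begin{rmk}
A third regime is the directed analogue of \cite{BDHS}. Suppose that $L(\nu-1)\to\lambda$, that $(\alpha_j,\beta_j)\to(u_j,v_j)\in(0,\infty)^2$ for every $j$, with $\sum_ju_jv_j=\infty$, and that $\lim_J\limsup_n\sum_{i>J}\theta_i(\alpha_i+\beta_i)=0$. Then (i) and (ii) hold with $\varphi(x,y)=-\lambda+\sum_ju_jv_j(1-e^{-xu_j-yv_j})$. If $a_j$ and $b_j$ are both of order $(n/j)^{1/\gamma}$ with $\gamma\in(2,3)$, the scales are $A=B=n^{1/\gamma}$ and $L\asymp n^{1-2/\gamma}$.
\end{rmk}

\subsection{Key ingredients of the paper}
The \emph{weights} of a strongly connected subgraph $G$ are $\alpha(G)=\sum_{i\in G}\alpha_i$ and $\beta(G)=\sum_{i\in G}\beta_i$. Let $\Xi_n$ be the point process on $\bM$ with a point $(L^{-1}G,\alpha(G),\beta(G))$ for each component $G$ of $\bD_n$. Let $\rho_{n,k}$ be its $k$th factorial moment measure. All asymptotic statements from here to the end of Section \ref{sec:props} assume Condition \ref{cond}.

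\begin{prop}\label{prop:moments}
For every $k$, $\rho_{n,k}\to\rho_k$ vaguely, and $0\le\rho_k\le\bar\rho^{\otimes k}$.
\end{prop}

To prove this we explore $\bD$ with independent clocks, as in \cite{JL}. Give each in-stub a clock which rings at a uniform time in $[0,A]$. Before each ring, select an unmatched out-stub by any rule depending only on the past, and match it to the in-stub which rings next. This produces a uniform matching. Let $M_i(t)$ be the number of clocks of vertex $i$ which have rung by time $t$, let $M(t)=\sum_iM_i(t)$, and say that $i$ is \emph{discovered} at the time $E_i$ of its first ring. The \emph{Lukasiewicz walk} $S_l$ is the total out-degree of the vertices discovered in the first $l$ rings, minus $l$. Its rescaled version is
\[
X_n(t)=\frac{S_{M(t)}}B=\sum_iX_{n,i}(t),\qquad X_{n,i}(t)=\frac{b_i\I{E_i\le t}-M_i(t)}B .
\]
Since $m/A=LB$, we have $M(t)/(LB)\to t$ locally uniformly in probability.

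\begin{thm}\label{thm:walk}
For every finite $U\subset\cH$, the process $X_n(t)-\sum_{j\in U}\beta_j\I{E_j\le t}$ converges in distribution to $X^U$ in the Skorokhod space $D[0,\infty)$.
\end{thm}

The last ingredient shows that vague convergence loses nothing.

\begin{prop}\label{prop:tight}
For every $\epsilon>0$ there is a compact $F\subset\bM$ such that, for large $n$, with probability at least $1-\epsilon$ all points of $\Xi_n$ outside $F$ are loops and their total length is at most $\epsilon$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:moments}, the factorial moment measures converge, and $\rho_k(F^k)\le\bar\rho(F)^k$ for compact $F$. Moments with this growth determine a point process \cite[Section 5.4]{DVJ}. By the method of moments, $\Xi^\varphi$ exists, is unique in law, and is the limit in distribution of $\Xi_n$ for the vague topology.

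The event in Proposition \ref{prop:tight} is vaguely closed, so its conclusion also holds for $\Xi^\varphi$. Hence $\Xi^\varphi$ has finite total length and finitely many points which are not loops. By \eqref{eq:rho} with $k=2$, its points have distinct lengths almost surely.

Take $F$ as in Proposition \ref{prop:tight}, and $\epsilon'\le\epsilon$ smaller than all lengths occurring in $F$. Take a compact $F'\supset F$ which satisfies the proposition for $\epsilon'$ and has $\rho_1$-null boundary. With probability at least $1-2\epsilon$, deleting the points outside $F'$ moves the ranked list by at most $\epsilon$ in $d_1$. This holds both for $\Xi_n$ and for $\Xi^\varphi$. The ranked lists of the points in $F'$ converge in distribution, and \eqref{eq:main} follows.

Finally, let $N_\delta$ count the loops of $\Xi^\varphi$ with length in $[\delta,1]$, and let $I_\delta=\int_\delta^1e^{\lambda\ell}\ell^{-1}d\ell$. For a single loop of length $\ell\to0$, the weights tend to $0$ in probability, $T^U\le T<\infty$ by Lemma \ref{lem:cont}, and $\Pp(\cD^c)\le\ell^2\sum_j(u_jv_j)^2\to0$ by Lemma \ref{lem:theta}. So $\E[\mathbf 1_\cD Q]\to1$, and $\E N_\delta\sim I_\delta\to\infty$ as $\delta\to0$. As $\E[N_\delta(N_\delta-1)]\le I_\delta^2$, Chebyshev's inequality shows that there are infinitely many loops.
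\end{proof}

Section \ref{sec:formula} contains two exact formulas for a fixed degree sequence, and Section \ref{sec:conc} some elementary estimates. Theorem \ref{thm:walk} is proved in Section \ref{sec:walk}, and the two propositions in Section \ref{sec:props}. Section \ref{sec:cors} deals with simple digraphs and the corollaries.

\section{An inclusion--exclusion formula for the components}\label{sec:formula}

We regard a subgraph of $\bD$ as a set of matched pairs of stubs. Fix kernels $\Gamma_1,\dots,\Gamma_k$ and integer lengths $N_e\ge1$. Let $N_r$ be the total length of $\Gamma_r$, and $N=\sum_rN_r$. Subdivide each edge $e$ into $N_e$ edges. A \emph{placement} $\pi$ is an injection from the vertices of the resulting digraph into those of $\bD$. A vertex with degrees $(d^-,d^+)$ placed at $i$ can choose its stubs in $(a_i)_{d^-}(b_i)_{d^+}$ ways. Let $\omega(\pi)$ be the product of these numbers. Each choice gives disjoint strongly connected graphs $G_1,\dots,G_k$. Let $Q_n(\pi)$ be the probability that they are all components, given that they are present. By symmetry it does not depend on the choice of stubs.

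\begin{lem}\label{lem:count}
Put $s_r'=N_r$ if $\Gamma_r$ is the loop and $s'_r=|\Aut\Gamma_r|$ otherwise. Then
\[
\rho_{n,k}(f)=\sum_{\Gamma_1,\dots,\Gamma_k}\sum_{(N_e)}\frac1{\prod_rs'_r}\sum_\pi\frac{\omega(\pi)}{(m)_N}\,Q_n(\pi)\,f\big((L^{-1}G_r,\alpha(G_r),\beta(G_r))_{r\le k}\big).
\]
Without the factor $Q_n(\pi)$, the right side counts all $k$-tuples of disjoint strongly connected subgraphs.
\end{lem}

\begin{proof}
A given set of $N$ disjoint pairs of stubs is present with probability $1/(m)_N$. A subgraph with kernel $\Gamma_r$ arises from exactly $s_r'$ choices of lengths, placement and stubs.
\end{proof}

Now condition on the presence of $G_1,\dots,G_k$. Stubs of their vertices which they do not use are called \emph{free}. Give the free in-stubs new independent clocks, and let
\[
X_n^\pi(t)=\sum_{i\notin G_1\cup\dots\cup G_k}X_{n,i}(t)-\frac1B\#\{\text{free in-stubs which have rung by time }t\}.
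\]
For $I\subset\{1,\dots,k\}$, let $E^\pi(I)$ be the first ring of a free in-stub of $\bigcup_{r\in I}G_r$. Let $T^\pi(I)$ be the first time at which $-BX_n^\pi$ equals the number of free out-stubs of $\bigcup_{r\in I}G_r$. The next lemma uses inclusion--exclusion over sinks, a classical device for counting acyclic digraphs \cite{Rob} which also underlies \cite{Dovgal}.

\begin{lem}\label{lem:IE}
With the sum over ordered partitions of $\{1,\dots,k\}$,
\[
Q_n(\pi)=\sum_{(I_1,\dots,I_p)}(-1)^{k-p}\,\Pp\big(E^\pi(I_q)>T^\pi(I_1\cup\dots\cup I_q)\text{ for all }q\le p\big).
\]
\end{lem}

\begin{proof}
Replace each $G_r$ by a single vertex $r$ carrying its free stubs. The remaining stubs are matched uniformly. Write $r\to r'$ if the new digraph has a walk of positive length from $r$ to $r'$. This relation is transitive, and the $G_r$ are all components if and only if it is irreflexive.

Call an ordered partition \emph{compatible} if $r\to r'$ implies that $r'$ lies in a strictly earlier block than $r$. If $r\to r$ for some $r$, no partition is compatible. Otherwise we claim that the sum of $(-1)^{k-p}$ over compatible partitions is $1$. Indeed, the set of sinks is non-empty, and a compatible partition consists of a non-empty set $I_1$ of sinks followed by a compatible partition of the rest. By induction the sum is $\sum_{I_1}(-1)^{|I_1|-1}=1$.

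It remains to compute the probability that a given partition is compatible. Explore in $p$ stages. In stage $q$, match the out-stubs of the vertices in $I_q$, and those of all ordinary vertices discovered along the way, until none is left. Stage $q$ ends at time $T^\pi(I_1\cup\dots\cup I_q)$. Each edge found in stage $q$ is reachable from $I_q$. So compatibility requires that, for every $q$, no in-stub of $I_q\cup\dots\cup I_p$ rings in stage $q$. Conversely, if this holds, all edges reachable from $I_q$ are found by the end of stage $q$, and the partition is compatible. This is the event in the statement.
\end{proof}

\section{Concentration results}\label{sec:conc}

Below, $C$ denotes a constant independent of $n$. We often use that $\int1\wedge(\alpha+\beta)\,d\Lambda_n\le C$, which follows from the boundedness of $\varphi_n(1,1)-\varphi_n(0,0)$.

\begin{lem}\label{lem:theta}
(a) $L=O(A\vee B)$. Hence $L^2/m=L/(AB)\to0$, and $(m)_N\sim m^N$ uniformly for $N=O(L)$.

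(b) $\lim_{J\to\infty}\limsup_n\sum_{i\notin\cH_J}\theta_i^2=0$. Hence $\sum_i\theta_i^2\le C$ and $\sum_j(u_jv_j)^2<\infty$.
\end{lem}

\begin{proof}
By (iii) and $\nu\to1$, the vertices of degrees other than $(1,1)$ have $\Lambda_n$-mass at least $cL$ for some $c>0$. Those with $\theta_i>0$ have $\alpha_i+\beta_i\ge1/(A\vee B)$. This gives (a).

If $(\alpha_i,\beta_i)\in[0,\delta]^2$ and $n$ is large, then
\[
\theta_i=(\alpha_i+1/A)(\beta_i+1/B)\le2\delta(\alpha_i+\beta_i)+1/(AB).
\]
Such vertices contribute at most $C\delta+o(1)$ to $\sum_i\theta_i^2$. The others have bounded total mass, so it suffices to show that $\lim_J\limsup_n\max_{i\notin\cH_J}\theta_i=0$. By tightness, the points $(\alpha_i,\beta_i)$ with $\theta_i>\epsilon$ eventually lie in a fixed bounded set, and therefore in a compact subset of $(0,\infty)^2$. For large $J$ and $n$, all vertices in that set belong to $\cH_J$.
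\end{proof}

\begin{lem}\label{lem:max}
For independent random times $\tau_i$ and real numbers $c_i$,
\[
\E\sup_{s\le t}\Big|\sum_ic_i\big(\I{\tau_i\le s}-\Pp(\tau_i\le s)\big)\Big|^2\le16\sum_ic_i^2\,\Pp(\tau_i\le t).
\]
\end{lem}

\begin{proof}
By symmetrization the left side is at most $4\,\E\sup_{s\le t}|\sum_i\varepsilon_ic_i\I{\tau_i\le s}|^2$, with independent uniform signs $\varepsilon_i$. Condition on the $\tau_i$ and apply Doob's inequality.
\end{proof}

Splitting a vertex of degrees $(a,0)$ into $a$ vertices of degrees $(1,0)$ changes neither $\varphi_n$ nor $X_n$. In the next lemma and in the proof of Theorem \ref{thm:walk} we assume this has been done, and we ignore vertices with $a_i=0$.

\begin{lem}\label{lem:R}
Let $R_n(t)=B^{-1}\sum_i(M_i(t)-1)_+$. Then $R_n-\E R_n\to0$ locally uniformly in probability.
\end{lem}

\begin{proof}
Only vertices with $a_i\ge2$ contribute. They have $b_i\ge1$, so $a_i/(AB)\le\theta_i$. The variance of $(M_i(t)-1)_+$ is at most $\operatorname{Var}M_i(t)\le ta_i/A$, and also at most $\E[(M_i(t))_2]=t^2\alpha_ia_i/A$. So on bounded time intervals
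\[
\operatorname{Var}R_n(t)\le\frac CB\int1\wedge\alpha\,d\Lambda_n\to0,\qquad
\frac d{dt}\E R_n(t)=\sum_i\frac{a_i}{AB}\Big(1-\big(1-\tfrac tA\big)^{a_i-1}\Big)\le C .
\]
Since $R_n$ is non-decreasing, pointwise concentration implies locally uniform concentration.
\end{proof}

\section{Convergence of the Lukasiewicz walk and its first passage times}\label{sec:walk}

Put $t_A=-A\log(1-t/A)$, so that $t_A\to t$ and $(1-t/A)^{a_i-1}=e^{-t_A\alpha_i}$. The functions $\varphi_n$ are monotone in each variable, so they converge locally uniformly.

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Let $F_i(t)=\Pp(E_i\le t)\le ta_i/A$. Since $X_{n,i}(t)=\beta_i\I{E_i\le t}-B^{-1}(M_i(t)-1)_+$,
\[
X_n=\E X_n+Y_n-(R_n-\E R_n),\qquad Y_n(t)=\sum_i\beta_i\big(\I{E_i\le t}-F_i(t)\big).
\]
Differentiation gives $\frac d{dt}\E X_n(t)=-\varphi_n(t_A,0)$, so $\E X_n$ converges locally uniformly to the first term of \eqref{eq:X}. By Lemma \ref{lem:R} only $Y_n$ remains. Fix $\epsilon>0$ with $\Lambda(\beta=\epsilon)=0$, and let $\epsilon_n\to0$ slowly. Call $i$ \emph{small} if $\alpha_i,\beta_i\le\epsilon_n$, \emph{large} if $\beta_i>\epsilon$, and \emph{intermediate} otherwise. The three corresponding parts of $Y_n$ are independent.

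\emph{Small vertices.} We have $\beta_i^2a_i/A=\theta_i\beta_i-\beta_ia_i/(AB)$. By \eqref{eq:vague}, the sum of $\theta_i\beta_i$ over small vertices tends to $\kappa_+$. The sum of $\beta_ia_i/A$ over all vertices is $-\varphi_n(0,0)$. Over the vertices which are not small, it lies between $0$ and their $\Lambda_n$-mass, which is $o(B)$ if $\epsilon_n$ decreases slowly enough. Hence
\[
\sum_{i\text{ small}}\beta_i^2a_i/A\to\kappa_+ .
\]
The hazard rate of $E_i$ is $h_i(s)=a_i/(A-s)$. The martingale
\[
\sum_{i\text{ small}}\beta_i\Big(\I{E_i\le t}-\int_0^{t\wedge E_i}h_i(s)\,ds\Big)
\]
has uniformly vanishing jumps. Its quadratic variation $\sum\beta_i^2\I{E_i\le t}$ has mean tending to $\kappa_+t$ and variance tending to $0$. So it converges to $\sqrt{\kappa_+}\,W$ by the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It differs from the small part of $Y_n$ by the time integral of $\sum\beta_ih_i(s)(\I{E_i>s}-\Pp(E_i>s))$. This integrand is centred, with variance at most $\sum\beta_i^2h_i(s)^2=o(1)$ uniformly for bounded $s$. The difference is therefore negligible.

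\emph{Intermediate vertices.} By Lemma \ref{lem:max}, the supremum of this part over $[0,t]$ has second moment at most $16t\sum\theta_i\beta_i$. This bound converges to $16t\int_{\{\beta\le\epsilon\}}\beta\,d\Lambda$, which tends to $0$ with $\epsilon$.

\emph{Large vertices.} These have bounded total mass. For each hub $j$, $E_j$ converges in law to $\xi_j$. Let $J_n\to\infty$ slowly. The restriction of $\Lambda_n$ to large vertices outside $\cH_{J_n}$ then converges weakly to the restriction of $\Lambda$ to $\{\alpha=0,\beta>\epsilon\}$. The rates $a_i/A=\theta_i/(\beta_i+1/B)$ of these vertices tend to $0$ uniformly, by Lemma \ref{lem:theta}. So their points $(E_i,\beta_i)$ converge to a Poisson process of intensity $dt\,\beta^{-1}\Lambda(\{0\}\times d\beta)$ on $\{\beta>\epsilon\}$. The centring terms converge as well, by tightness and the bound $\beta_iF_i(t)\le t\theta_i$. Thus the large part converges to the centred sum of the jumps of $X$ which exceed $\epsilon$.

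Letting $\epsilon\to0$ proves the theorem for $U=\emptyset$. In general take $\epsilon<\min_{j\in U}v_j$, and omit the jumps of the hubs in $U$ from the large part.
\end{proof}

The process $X^U$ has no negative jumps. So its first passage time at level $-\beta$ is a continuous function of the path and of the level, provided that $T^U(\beta)=T^U(\beta+)<\infty$.

\begin{lem}\label{lem:cont}
We have $X(t)\to-\infty$ in probability. For each $\beta>0$ and each $U\subset\cH$ with $\sum_{j\in U}(u_j+v_j)<\infty$, almost surely $T^U(\beta)=T^U(\beta+)<\infty$.
\end{lem}

\begin{proof}
Use second moments for $W$ and for the jumps of size at most $1$, and first moments for the other jumps. This gives $\E|X(t)-\E X(t)|\le C(\sqrt t+t)$. By (ii), $\E X(t)/t\to-\infty$. The first claim follows, and so does $T^U\le T<\infty$.

Fix $K>\beta$. Add to the degree sequence one vertex of degrees $(0,\lceil KB\rceil)$ and $\lceil KB\rceil$ vertices of degrees $(1,0)$. This changes $\varphi_n$ by $O(1/A)$, so Condition \ref{cond} still holds with the same $\varphi$. For a set $I$ of out-stubs of the new source, let $\tau(I)$ be the number of edges reachable from $I$, including the edges of $I$. It is distributed as the hitting time of $-|I|$ by $S$.

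The function $\tau$ is increasing and submodular, and hence so is $1-\exp(-\tau/(LB))$. The out-stubs of the source are exchangeable, so the expectation of the latter is a concave function of $|I|$. By Theorem \ref{thm:walk}, for $|I|=\lfloor xB\rfloor$ this expectation converges to $\E[1-e^{-T(x)}]$ for all but countably many $x\in(0,K)$. The limit is monotone, and concave on a dense set, so it is continuous on $(0,K)$. Hence $T(\beta)=T(\beta+)$ almost surely.

For general $U$ and fixed $t$, the event $\{\xi_j>t\text{ for all }j\in U\}$ has positive probability and is independent of $X^U$. On this event $X=X^U$ on $[0,t]$. So $\Pp(T^U(\beta)<T^U(\beta+)<t)=0$ for every $t$.
\end{proof}

\section{Proof of Proposition \ref{prop:moments} and Proposition \ref{prop:tight}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Let $f\ge0$ be continuous with compact support. Only finitely many kernels contribute to Lemma \ref{lem:count}, and the ratios $N_e/L$ lie in a compact subset of $(0,\infty)$. Choose $K$ such that $f$ vanishes when some weight exceeds $K$, and such that $\Lambda(\alpha=K)=\Lambda(\beta=K)=0$. Fix $\Gamma_1,\dots,\Gamma_k$, with $\eta$ edges in total.

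For a branch vertex $w$ with degrees $(d^-,d^+)$, let $\mu_n^w$ give mass $(a_i)_{d^-}(b_i)_{d^+}A^{-d^-}B^{-d^+}$ to vertex $i$. Each edge of a kernel other than the loop has one head and one tail at branch vertices. Using $m=LAB$, $\nu\to1$ and Lemma \ref{lem:theta}(a), we can write the contribution of these kernels as
\begin{equation}\label{eq:riemann}
\frac{1+o(1)}{L^\eta}\sum_{(N_e)}\prod_r\frac{\nu^{N_r}}{s_r}\int\E\big[\I{\pi\text{ is injective}}\,Q_n(\pi)\,f\big]\prod_w\mu_n^w(d\pi(w)).
\end{equation}
Here $s_r$ is evaluated at $\ell_r=N_r/L$. Under the expectation, the vertices which are not branch vertices are placed independently, at $i$ with probability $\theta_i/(\nu L)$.

We may restrict $\mu_n^w$ to vertices with $\alpha_i,\beta_i\le K$. It then converges weakly to the restriction of $\mu^w$, and its mass at each hub converges. For total degree $3$ this is \eqref{eq:vague}. For higher degree no atom appears at $0$, because $\mu_n^w\le\alpha^{d^--1}\beta^{d^+-1}\Lambda_n$. In particular the summands in \eqref{eq:riemann} are bounded. It therefore suffices to find their limit when $N_e/L\to\ell_e$ for each $e$, in which case $\nu^{N_r}\to e^{\lambda\ell_r}$. If one of the restricted measures $\mu^w$ is zero, so is the limit. Otherwise we normalize these measures and treat all of $\pi$ as random and independent of the clocks.

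\emph{The placement.} In $G_r$, a number $\ell_rL(1+o(1))$ of vertices are sampled from $\Lambda_n/(\nu L)$. Consider their two total weights, and the numbers of times they equal the hubs $j\in\cH_J$. The joint Laplace transform of these variables at $(x,y,(x_j))$ converges to
\[
\exp\Big(-\ell_r\Big[\varphi(x,y)+\lambda+\sum_{j\in\cH_J}u_jv_je^{-xu_j-yv_j}(1-e^{-x_j})\Big]\Big).
\]
This is the corresponding transform for the drifts $\kappa_\pm\ell_r$ together with $\Pi_r$. So the weights $(\alpha(G_r),\beta(G_r))_r$ converge to $(\sa_r,\sbb_r)_r$, jointly with the multiplicities of the hubs.

Let $\Delta_J=\sum_{i\notin\cH_J}\theta_i^2$. As $\mu_n^w(\{i\})\le C\theta_i$, the probability that a vertex outside $\cH_J$ is used twice is at most $C\Delta_J$. The expected sum of $\theta_i$ over the used vertices outside $\cH_J$ is also at most $C\Delta_J$. By the first bound and Lemma \ref{lem:theta}(b), the indicator of injectivity converges to $\mathbf 1_\cD$, jointly with the variables above.

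\emph{The walk.} Work on the event that $\pi$ is injective and all weights are at most $K$. On a fixed interval $[0,t]$, the process $X_n^\pi$ differs from
\[
X_n(s)-\sum_{j\in\cH_J\text{ used}}\beta_j\I{E_j\le s}
\]
by three monotone terms.
\begin{itemize}
\item The sum of $\beta_i\I{E_i\le s}$ over used vertices outside $\cH_J$. Its mean is at most $Ct\Delta_J$, by the second bound above.
\item The sum of $B^{-1}(M_i(s)-1)_+$ over used vertices. Given $\pi$, its mean is at most $B^{-1}t^2\sum\alpha_ia_i/A=O(1/B)$.
\item The contribution of the free in-stubs. Its mean is $O(1/B)$.
\end{itemize}
Apply Theorem \ref{thm:walk} and then let $J\to\infty$. It follows that $X_n^\pi$ converges to $X^U$, jointly with the placement data, where $X$ is independent of these data.

The graph $G_r$ has $A\alpha(G_r)-O(1)$ free in-stubs and $B\beta(G_r)-O(1)$ free out-stubs. By (ii), $\sa_r$ and $\sbb_r$ are almost surely positive. So the times $E^\pi(\{r\})$ converge to exponential variables of rates $\sa_r$. Given the placement data, these are independent of each other and of $X$. By Lemma \ref{lem:cont}, the times $T^\pi(I)$ converge jointly to $T^U(\sbb(I))$. Each probability in Lemma \ref{lem:IE} thus yields, in the limit, the expectation of the matching term of \eqref{eq:Q}.

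Hence $\rho_{n,k}(f)\to\rho_k(f)$. Replacing $\I{\pi\text{ is injective}}Q_n(\pi)$ by $1$ in \eqref{eq:riemann} gives $\rho_k\le\bar\rho^{\otimes k}$.
\end{proof}

When $\lambda\ge0$, counting cycles is not enough for Proposition \ref{prop:tight}, because the expected number of long cycles is dominated by rare events. We use an exploration instead.

\begin{lem}\label{lem:cyclic}
The number of cyclic edges, divided by $L$, is tight.
\end{lem}

\begin{proof}
Reversing all edges preserves the number of cyclic edges, and preserves Condition \ref{cond} with $A$ and $B$ exchanged. So we may assume $A\ge B$. Then $L=O(A)$ by Lemma \ref{lem:theta}.

\emph{Step 1: for fixed $t>0$, the expected number of cyclic edges from which at most $l_1=\lceil tLB\rceil$ edges are reachable is $O(L)$.}

Let $\tau$ be the hitting time of $-1$ by $S$. Explore all edges reachable from an out-stub of a vertex $i$. After $l$ steps at most $1+S_l$ stubs await matching, so the exploration ends by step $\tau$. If the edge is of the kind being counted, one of the first $\tau\wedge l_1$ rings is at $i$. Since $l_1=o(m)$, this has probability at most $2a_i\E[\tau\wedge l_1]/m$. The sum over all out-stubs is $2\nu\,\E[\tau\wedge l_1]$.

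To bound this, put $g_i=e^{-y\beta_i}-1$ and $\psi_n(y)=A^{-1}\sum_ia_ig_i$. Then $\psi_n(0)=0$ and $\psi_n'(y)=\varphi_n(0,y)+\psi_n(y)/B$. Hence $\psi_n(y)\to\int_0^y\varphi(0,s)\,ds$, which is superlinear in $y$ by (ii). A ring at $i$ changes $S$ by at most $b_i-1$, and $g_i\le2y/B$ for large $n$. So, for $l<l_1$,
\[
\E\big[e^{-y(S_{l+1}-S_l)/B}-1\,\big|\,\text{first $l$ rings}\big]\ge\frac{A\psi_n(y)-2yl/B}{m-l}\ge\frac{A(\psi_n(y)-Cty)}{m-l}\ge\frac2{LB},
\]
if $y$ is a large enough constant and $n$ is large. Thus $\exp(-yS_l/B-l/(LB))$ is a submartingale up to step $l_1$. Optional stopping gives $\E\exp(-(\tau\wedge l_1)/(LB))\ge e^{-y/B}$. Since $(\tau\wedge l_1)/(LB)$ is bounded, $\E[\tau\wedge l_1]=O(L)$.

\emph{Step 2: the remaining cycles.} Put
\[
Z_n(t)=\frac{m-M(t)}{AB}-\sum_i\theta_i\I{E_i>t},\qquad\text{so that}\qquad\E Z_n(t)=\Big(1-\frac tA\Big)\varphi_n(t_A,0).
\]
By Lemmas \ref{lem:max} and \ref{lem:theta},
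\[
\E\sup_{t<A}|Z_n(t)-\E Z_n(t)|^2\le32\Big(\frac m{(AB)^2}+\sum_i\theta_i^2\Big)\le C .
\]
Fix $\epsilon>0$. By (ii) there is $t_0$ such that, for each $t_1>t_0$ and large $n$, we have $Z_n\ge1$ on $[t_0,t_1]$ with probability at least $1-\epsilon$. Let $\sigma$ be the first time after $t_0$ at which $X_n$ reaches a strict new minimum. By Theorem \ref{thm:walk} and Lemma \ref{lem:cont}, we can choose $t_1$ so that $\Pp(\sigma\le t_1)\ge1-\epsilon$ for large $n$.

Explore by selecting an unmatched out-stub of a discovered vertex whenever one exists, and any unmatched out-stub otherwise. Let $Y_l$ be the number of unmatched out-stubs of discovered vertices after $l$ steps. If $l'<l$ is the last earlier step with $Y_{l'}=0$, then $Y_l\le S_l-S_{l'}+1$. So $Y_l=0$ at each strict new minimum of $S$.

Hence no edge leaves the set $\mathcal V$ of vertices discovered by time $\sigma$, and each cycle lies in $\mathcal V$ or avoids it. Suppose that $\sigma\le t_1$, $Z_n(\sigma)\ge1$ and $M(\sigma)\le2t_1LB$. This has probability at least $1-3\epsilon$ for large $n$. The cyclic edges in $\mathcal V$ are then among those counted in Step 1, with $t=2t_1$.

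For the cycles avoiding $\mathcal V$ we count paths as in \cite{Janson}. Given the exploration up to time $\sigma$, the $m'=m-M(\sigma)$ remaining stubs of each kind are matched uniformly, and
\[
\nu':=\frac1{m'}\sum_{i\notin\mathcal V}a_ib_i=1-\frac{AB\,Z_n(\sigma)}{m'}\le1-\frac1L .
\]
At most $m'$ terms of this sum are non-zero. By Maclaurin's inequality, the sum of $\prod a_ib_i$ over ordered $N$-tuples of distinct vertices outside $\mathcal V$ is at most $(m')_N(\nu')^N$. So the conditional expected total length of the cycles avoiding $\mathcal V$ is at most $\sum_{N\ge1}(\nu')^N\le L$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
By Lemma \ref{lem:cyclic}, we may restrict to the event that there are at most $K_0L$ cyclic edges, for a large constant $K_0$. The probability that $i$ lies on a cycle of length at most $K_0L$ is at most
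\[
\sum_{N\le K_0L}\frac{a_ib_i(\nu m)^{N-1}}{(m)_N}\le C\theta_i .
\]
By tightness of $\Lambda_n$, for large $K_1$ it is unlikely that such a vertex has $(\alpha_i,\beta_i)\notin[0,K_1]^2$. The expected sum of $\alpha_i+\beta_i$ over the other such vertices is bounded. So there is $K\ge1$ such that, with probability at least $1-\epsilon/2$, every component has length at most $KL$ and weights at most $K$. Call a strongly connected subgraph with these properties \emph{moderate}.

The \emph{excess} of a subgraph is its number of edges minus its number of vertices. A strongly connected subgraph of excess $r\ge1$ can be built from a cycle $G_0$ by adding $r$ ears, where an ear is a path or cycle which meets the current graph only at its ends. (Ear decompositions are used in a similar way in \cite{Coulson}.) Fix the lengths $N_0,\dots,N_r$ of the cycle and the ears, with sum $N\le KL$.

In a moderate subgraph each ear has at most $KB$ choices for its first stub and $KA$ for its last. For the first ear, the second number is at most $A\alpha(G_0)$. The sum of $\alpha(G_0)$ over the possible cycles is at most $AB(\nu m)^{N_0-1}\int_{\{\alpha\le K\}}\alpha\,d\Lambda_n$. The interior of the $l$th ear can be chosen in at most $(\nu m)^{N_l-1}$ ways. So the expected number of moderate subgraphs of excess $r$ is at most
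\[
\sum_{N_0+\dots+N_r\le KL}\frac{CK^{2r}(AB)^{r+1}(\nu m)^{N-r-1}}{(m)_N}\le\frac{C'K^{3r+1}}{(r+1)!},
\]
with $C'$ independent of $r$. For large $r_0$, it is thus unlikely that any has excess above $r_0$.

There are finitely many kernels of excess between $1$ and $r_0$. For each of them, \eqref{eq:riemann} without the factor $Q_n$ shows that the expected number of moderate subgraphs with a kernel edge shorter than $\delta L$ is $O(\delta)$. Also, the expected total length of all cycles shorter than $\delta L$ is $O(\delta L)$. For small $\delta$, we may therefore take for $F$ the set of points of $\bM$ with excess at most $r_0$, edge lengths in $[\delta,K]$ and weights at most $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:simple} and of the corollaries}\label{sec:cors}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
A \emph{defect} is a loop, or a pair of parallel edges between distinct vertices. Let $Z$ be the number of defects. Then $\E Z\le\nu+\sum_ia_i^2\sum_ib_i^2/(m)_2$ is bounded, and we may pass to a subsequence along which $\E Z\to z$. The usual computation \cite{Bol} gives $\E[(Z)_r]\to z^r$. Indeed, the expected number of defects using a given stub is $O(m^{-1/2})$, so $r$-tuples of defects with disjoint stubs contribute $z^r+o(1)$. Any other tuple contains a bundle of $d\ge3$ parallel edges, and the expected number of such bundles is
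\[
O\Big(m^{-d}\sum_ia_i^d\sum_ib_i^d\Big)=O\big((\max_ia_i\cdot\max_ib_i/m)^{d-2}\big)=o(1).
\]

Condition on a given $r$-tuple of defects and delete their edges. What remains is a configuration model $\bD'$ with $O(1)$ fewer stubs. Removing an in-stub of $i$ changes the $i$th term of $\varphi_n(x,y)$ by at most $b_i/(AB)+O(\theta_i/A)$. This tends to $0$ uniformly in $i$: we have $b_i/(AB)\le(K+1)/A$ if $\beta_i\le K$, and otherwise $b_i/(AB)\le\theta_i$, which is small for large $K$ by tightness. The same applies to out-stubs. So Theorem \ref{thm:main} holds for $\bD'$ with the same $\varphi$, uniformly over tuples.

By Proposition \ref{prop:tight}, with probability tending to $1$ no component of $\bD$ other than a cycle has a kernel edge of length $1$. On this event, deleting defects only removes components of length $1$. Since $Z$ has bounded moments, it follows that for any bounded Lipschitz $g\ge0$,
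\[
\E\big[g(L^{-1}\cC(\bD))\,(Z)_r\big]\to z^r\,\E g(\cC^\varphi).
\]
The Bonferroni inequalities give $\E[g(L^{-1}\cC(\bD))\I{Z=0}]\to e^{-z}\,\E g(\cC^\varphi)$. Now divide by $\Pp(Z=0)\to e^{-z}$.
\end{proof}

Both theorems extend to random degree sequences which satisfy their hypotheses in probability. To see this, pass to subsequences along which $\varphi_n$ converges almost surely at all rational points, and use monotonicity.

\begin{proof}[Proof of Corollary \ref{cor:GS}]
(a) Take $A=(\sigma_-^2n/\sigma_+)^{1/3}$ and $B=(\sigma_+^2n/\sigma_-)^{1/3}$, so that $A^2B=\sigma_-n$ and $AB^2=\sigma_+n$. The variables $D_n^-D_n^+(D_n^\pm-1)$ are uniformly integrable. Hence
\[
\varphi_n(x,y)=-L(\nu-1)+\frac n{AB}\E\Big[D_n^-D_n^+\big(1-e^{-x(D_n^--1)/A-y(D_n^+-1)/B}\big)\Big]\to-\lambda+x+y .
\]
Part (iii) holds because $\lim m/n\ge\E[D^-D^+]>\Pp(D^-=D^+=1)$.

To identify the limit, consider the Erd\H{o}s--R\'enyi digraph with edge probability $n^{-1}+\lambda n^{-4/3}$. Given its degrees, it is a uniform simple digraph. Its empirical degree distribution converges in probability, with all moments, to that of two independent Poisson$(1)$ variables. Moreover $\sum_ia_ib_i-m=\lambda n^{2/3}+O_{\Pp}(n^{1/2})$. So Theorem \ref{thm:simple} applies with $L\sim n^{1/3}$ and the same $\varphi$, whence $\cC^\varphi\overset d=\cC_\lambda^{\mathrm{GS}}$.

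(b) If $\Lambda=0$, then $\kappa_\pm>0$ by (ii). Multiplying $A$ and $B$ by constants makes $\kappa_-=\kappa_+=1$, and we are in the case just treated. By \eqref{eq:rho}, all branch vertices then have degree $3$.

If $\Lambda\ne0$, we may assume by symmetry that $\Lambda(\beta>0)>0$, so that $\mu^{1,3}\ne0$. Consider the kernel with two edges from $w_1$ to $w_2$ and edges $w_1w_3$, $w_2w_3$, $w_3w_1$. Its degrees are $(1,3)$, $(2,1)$ and $(2,1)$. By (ii), $\mu^{2,1}$ charges either the boundary of the quadrant or infinitely many hubs. So the triples of types without a repeated hub have positive measure. For these, $\Pp(\cD)>0$ because $\sum_j(u_jv_j)^2<\infty$, and $Q>0$ because $k=1$. Thus $\rho_1$ charges this kernel.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Take $A=n^{\zeta/(\gamma_--1)}$ and $B=n^{\zeta/(\gamma_+-1)}$, so that $AB=n^{1-\zeta}$. One checks that $1-\zeta>1/\gamma_\pm$. Choose $r<\gamma_-\wedge\gamma_+$ with $1/r<1-\zeta$. Then $D^-$, $D^+$ and $D^-D^+$ have finite $r$th moments. By the von Bahr--Esseen inequality, $m$ is within $O_\Pp(n^{1/r})=o_\Pp(AB)$ of $n$, and $\sum_ia_ib_ie^{-x\alpha_i-y\beta_i}$ is equally close to its mean. Writing $g_\pm(s)=\E[D^\pm e^{-s(D^\pm-1)}]$, we get
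\[
\varphi_n(x,y)=n^\zeta\big(1-g_-(x/A)\,g_+(y/B)\big)+o_\Pp(1).
\]
In the heavy-tailed case $\E[D^\pm\I{D^\pm>x}]\sim c_\pm\gamma_\pm(\gamma_\pm-1)^{-1}x^{1-\gamma_\pm}$. In both cases, therefore, $1-g_\pm(s)\sim\chi_\pm s^{\gamma_\pm-1}$ as $s\to0$. So $\varphi_n\to\varphi$ in probability. Parts (ii) and (iii) are clear, and $L/n^\zeta\to1$ in probability.
\end{proof}

\appendix
\section{Proof of Remark \ref{rmk:meaning} and the consequences of Condition \ref{cond}}

The function $\varphi_n-\varphi_n(0,0)=\int(1-e^{-x\alpha-y\beta})\,d\Lambda_n$ is the Laplace exponent of a compound Poisson vector. By the continuity theorem, (i) holds if and only if $\varphi_n(0,0)=-L(\nu-1)$ converges and these vectors converge in law. The limit is an infinitely divisible law on $[0,\infty)^2$, which gives \eqref{eq:LK}. The convergence of $\Lambda_n$ away from $0$ is part of the convergence criterion for infinitely divisible laws \cite[Chapter 15]{Kal}. By concavity, the first partial derivatives of $\varphi_n$ converge on $(0,\infty)^2$. They are the Laplace transforms of $\alpha\Lambda_n$ and $\beta\Lambda_n$, so \eqref{eq:vague} follows.

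On compact subsets of $(0,\infty)^2$ we have $\theta_i\sim\alpha_i\beta_i$ uniformly. So the counting measures $\sum_i\delta_{(\alpha_i,\beta_i)}$ converge vaguely on $(0,\infty)^2$ to $(\alpha\beta)^{-1}\Lambda$. This limit is therefore a counting measure, and the points converge to its atoms, counted with multiplicity. These atoms are the hubs.

Finally, the pair in Remark \ref{rmk:meaning} has Laplace transform
\[
\Big(1-\frac{\varphi_n(x,y)-\varphi_n(0,0)}{\nu L}\Big)^{\lfloor L\rfloor}.
\]
Given that $L(\nu-1)\to\lambda$, it converges in law exactly when (i) holds, and the limit has transform $e^{-\lambda-\varphi}$. The coordinates of the limit vanish with probabilities $\lim_{x\to\infty}e^{-\lambda-\varphi(x,0)}$ and $\lim_{x\to\infty}e^{-\lambda-\varphi(0,x)}$. Both are zero exactly when (ii) holds.

\end{document}
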